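# Multichannel Network Models and the Phase Diagram of Their Spin-Chain Representation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the phase diagram of the replica field theory of the $M$-channel quantum Hall network, for every $M$ and all sufficiently large replica numbers $N$. This theory is an antiferromagnetic SU(2N) chain in the $M$-column representation, with bond alternation $R$. We prove that it has exactly $M$ transitions, at $R_k\simeq(\sqrt2-1)(2k-1-M)/N$. Each is of first order, with two coexisting massive ground states. For every other $R$ the ground state is unique and massive. No continuum limit or large-representation limit of the chain is used. The proof does not reach $N\to0$.

PACS numbers: 73.43.Nq, 75.10.Jm, 05.30.-d

&nbsp;

Successive plateaus of the integer quantum Hall effect are separated by delocalization transitions. Levine, Libby and Pruisken [1] attributed these to the topological term of a $U(2N)/U(N)\times U(N)$ sigma model, where $N\to0$ is the number of replicas. In their picture the theory is massive unless $\theta=2\pi\sigma_{xy}$ is an odd multiple of $\pi$.

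Chalker and Coddington [2] described the same physics by a network of edge states. Lee [3] showed that the replicated network is an antiferromagnetic SU(2N) spin chain with bond alternation $R$. For spins whose Young tableau has $M$ columns of length $N$, a large-$M$ expansion gives $\theta=\pi M(1-R)$, and hence $M$ transitions between $M+1$ massive phases. Lee assumed that this remains valid at $M=1$, and argued for two transitions at $M=2$, which describes strong Landau-level mixing. Zirnbauer [4] later transformed the multichannel network exactly into a supersymmetric lattice sigma model. There too the phase structure is inferred from a naive continuum limit. The same is true of recent work on staggered SU(N) chains [5].

For large $N$, the valence-bond saddle points, their selection by $1/N$ corrections, and the expectation of first-order transitions are due to Affleck, Marston, Read and Sachdev [6,7]. Numerical work supports dimerization at $M=1$, $R=0$ [8]. Rigorous results include a theorem of Lieb-Schultz-Mattis type [9], exact ground states of modified Hamiltonians [10], and dimerization of chains that have a loop representation [11]. Recently the spin-one Haldane gap was proved by combining transfer matrices in space and in time [12]. This method has been applied to strongly alternating SU(2) chains [13] and extended to degeneracies that come from a symmetry [14]. None of these results gives the predicted sequence of transitions. For $M\ge2$ that sequence includes transitions between phases which no symmetry relates, at values of $R$ not known in advance.

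In this paper we prove the whole sequence, for every $M$, when $N$ is large. We first find the spectrum of short rings. We then extend the doubling argument of Ref. [12] to two competing phases, without using any symmetry between them. Finally we show that the two phases cross exactly once and that the crossing is not avoided.

We use the multichannel, weak-tunneling form of Lee's network. There are $2\ell$ edges $x$ on a ring ($\ell\ge3$), moving in the directions $(-1)^x\hat y$. Each has $M$ channels, so there are $d=2\ell M$ channels $i=(x,\alpha)$. The transfer matrix over a length $\beta/N$, divided into steps of length $\eta$, is

$$\mathcal T=\prod_t g_t\,e^{\sqrt\eta\,\xi_t}.\tag{1}$$

The $g_t$ are independent and uniform in $\mathcal G=U(M)^{2\ell}$; they contain the random phases and the channel mixing. The Hermitian matrices $\xi_t$ connect neighboring edges only. Their entries between $x$ and $x+1$ are independent circular Gaussians of variance $J_x=1+(-1)^xR$, with $|R|\le1$.

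Since $\mathcal T$ conserves current, $|\det(1+\mathcal T)|^{2N}=\det(1+\mathcal T)^{2N}(\det\mathcal T)^{-N}$. This is the trace of $\mathcal T$ in the fermionic representation generated by $T_{ij}=\sum_{\sigma=1}^{2N}c^\dagger_{i\sigma}c_{j\sigma}-N\delta_{ij}$. Averaging $g_t$ gives the projector $P$ on $\mathcal G$-invariant states, and averaging the other factor gives $1-\eta NH+O(\eta^2)$. Thus

$$\lim_{\eta\to0}\langle|\det(1+\mathcal T)|^{2N}\rangle={\rm tr}\,Pe^{-\beta H}\equiv Z(\ell,\beta),\qquad H=-\frac1N\sum_xJ_xh_{x,x+1},\tag{2}$$

where $h_{xy}=\frac12\sum_{i\in x,\,j\in y}\{T_{ij},T_{ji}\}\ge0$.

We call the invariant states *physical*. They are annihilated by $T_{ij}$ whenever $i$ and $j$ lie on the same edge. By skew Howe duality [15], the physical states of one edge form the SU(2N) representation with $M$ columns of length $N$. Its generators are $S_x^{\sigma\sigma'}=\sum_{i\in x}c^\dagger_{i\sigma}c_{i\sigma'}-\frac M2\delta_{\sigma\sigma'}$. Reordering the fermions gives, on physical states,

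$$h_{xy}=\tfrac12M^2N-{\rm Tr}\,S_xS_y,\qquad {\rm Tr}\,S_x^2=MN^2+\tfrac12M^2N.\tag{3}$$

So $H$ is the spin chain of Ref. [3] with Heisenberg coupling.

Let $E_1\le E_2\le\dots$ be its physical levels, and let $e(R)=\lim_{\ell\to\infty}E_1/\ell$. The dimerization is $\Delta(R)=-e'(R)/N$. Since $e$ is concave, one-sided derivatives exist, and either may be used. Our result is the following.

*For each $M\ge1$ there are $N_0$ and $c>0$ such that, for every $N\ge N_0$, there exist points $-1<R_1<\dots<R_M<1$,*

$$R_k=\frac{(\sqrt2-1)(2k-1-M)+o(1)}{N},\tag{4}$$

*with these properties.*

*(i) For every other $R\in[-1,1]$, $\liminf_{\ell\to\infty}(E_2-E_1)>0$.*

*(ii) At $R=R_k$, $E_2-E_1\le e^{-c\ell}$ and $E_3-E_2\ge c$ for all large $\ell$.*

*(iii) With $R_0=-1$ and $R_{M+1}=1$, $\Delta(R)=2k-M+o(1)$ uniformly for $R_k<R<R_{k+1}$. In particular all $M$ transitions are of first order.*

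Here $o(1)$ refers to $N\to\infty$ at fixed $M$. Below, $c$ and $C$ are positive constants independent of $N$ and $R$.

We begin with short rings. Put $J=1+|R|$, $J'=1-|R|$, $\omega=\sqrt{4J^2-2JJ'}$, and for $k=0,\dots,M$ define

$$e_k=e_k^0-(3J-\omega)M^2-2(\omega-J)k(M-k),\qquad e^0_k=-NM-NR(2k-M).\tag{5}$$

**(A)** *Fix $\ell\ge3$ and a sufficiently large $K$. Uniformly in $R$ and in $K\log N\le\beta\le3K\log N$,*

$$Z(\ell,\beta)=\bigl(1+O(N^{-1/3})\bigr)\sum_{k=0}^Me^{-\beta\ell e_k}.\tag{6}$$

To prove (A) we may take $R\ge0$, since a shift by one edge reverses $R$. Let $\bar E_1\le\dots\le\bar E_{M+1}$ be the numbers $\ell e_k$ in increasing order. We argue along sequences $N\to\infty$, $R\to R_\infty$, and pass to subsequences freely. Bounds obtained along every such sequence are uniform in $R$.

We work in the half-filled Fock space, which contains the physical states. Let $\Gamma$ be a traceless Hermitian $d\times d$ matrix with $\Gamma^2=1$. Let $\Omega_\Gamma$ be the state in which every flavor $\sigma$ fills the $+1$ eigenspace of $\Gamma$, and let $\mathcal N_\Gamma\le2Nd$ count particles plus holes relative to it. We write $O(\eta\,\mathcal N^a)$ for an operator that changes $\mathcal N$ by at most 4 and has norm at most $C\eta(j+1)^a$ on the level $\mathcal N=j$. Both $H$ and $P$ preserve each irreducible $U(d)$ submodule $\mathcal M$. Let $\mu$ be the least value of $\mathcal N_\Gamma$ on $\mathcal M$. It is even and independent of $\Gamma$, and exactly one submodule has $\mu=0$.

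First we bound $\mu$. The highest weight of $\mathcal M$ satisfies $N\ge\lambda_1\ge\dots\ge\lambda_d\ge-N$ and $\sum\lambda_i=0$. In one of its two halves all entries have the same sign, and on that half $\sum(N-|\lambda_i|)=\mu/2$. The Casimir operator therefore obeys
$$\sum T_{ij}T_{ji}=\sum\lambda_i^2+O(N)\le dN^2-N\mu/2+CN.$$
On physical states it equals $\sum_{x\ne y}h_{xy}$, so Eq. (3) gives
$${\rm Tr}\,S_{\rm tot}^2=dN^2+\tfrac12d^2N-\sum_{x\ne y}h_{xy}\ge N\mu/2-CN.$$
The left side is at most $dN^2-2\sum_xh_{x,x+1}+CN$. By the Schwarz inequality it is also at most $\ell\sum_{x\,\rm even}{\rm Tr}(S_x+S_{x+1})^2\le\ell\,(dN^2-2\sum_{x\,\rm even}h_{x,x+1}+CN)$. Since $-NH=(1-R)\sum_xh_{x,x+1}+2R\sum_{x\,\rm even}h_{x,x+1}$, we obtain

$$H\ge\ell e_M^0+c\mu-C\tag{7}$$

on the physical part of $\mathcal M$. At most $(2Nd)^\mu$ independent submodules have a given $\mu$, and by Weyl's formula each has dimension at most $N^C$. As $\bar E_1=\ell e^0_M+O(1)$, it follows that

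$${\rm tr}\,Pe^{-\beta_1(H-\bar E_1)}\le N^C\quad\text{for some }\beta_1=O(\log N).\tag{8}$$

It remains to find the levels at or below $\bar E_1+1$, which we call *low*. For these $\mu$ is bounded.

Next we locate the low states. A particle-hole bilinear summed over flavors is $O(\sqrt N\,\mathcal N^{1/2})$, by the Schwarz inequality. Hence
$$H=Nh(\Gamma)+O(\sqrt N\,\mathcal N_\Gamma^{1/2}),\qquad h(\Gamma)=-\sum_xJ_x\|\Gamma_{x,x+1}\|_{HS}^2.$$
Because ${\rm tr}\,\Gamma^2=d$, the minimum of $h$ is $-(1+R)\ell M$, and a minimizer has only nearest-neighbor blocks. Then $\Gamma^2=1$ says that $\Gamma_{x,x+1}\Gamma_{x+1,x}$ and $\Gamma_{x,x-1}\Gamma_{x-1,x}$ are complementary projections. So a minimizer is $\mathcal G$-equivalent to some $\Gamma_k$, the matrix that exchanges the two ends of $k$ dimers on each even bond and $M-k$ dimers on each odd bond. At $R=0$ all $k$ occur, and at $R>0$ only $k=M$. Let $\mathcal K$ be the set of $k$ occurring at $R_\infty$.

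Let $\Pi$ project on the low states of $\mathcal M$, let $\chi_j$ project on $\mathcal N_\Gamma\le j$, and introduce the Agmon-type weight $W_\Gamma=2^{-\mathcal N_\Gamma/4}$. If $h(\Gamma)\ge\min h+\delta$ for a fixed $\delta>0$, then $Nh(\Gamma)-H\ge\delta N/2$ on low states. Thus
$$\|\chi_j\Pi\|\le C\delta^{-1}\sqrt{(j+1)/N}\;\|\chi_{j+4}\Pi\|.$$
Iterating up to $j=c\delta^2N$ shows that $\|W_\Gamma\Pi\|$ is exponentially small.

On the other hand, by Schur's lemma the average of $W_\Gamma^2$ over all $\Gamma$ is a scalar on $\mathcal M$, and this scalar is at least $N^{-C}$. So every unit vector $\Psi=\Pi\Psi$ has $\|W_\Gamma\Psi\|\ge N^{-C}$ for some $\Gamma$, which must lie within $o(1)$ of a minimizer for $R_\infty$. Now $W_\Gamma$ is the $2N$-th tensor power of a one-flavor operator continuous in $\Gamma$, so $\|W_\Gamma W_{\Gamma'}^{-1}\|\le e^{o(N)}$ when $\Gamma-\Gamma'\to0$. Using the $\mathcal G$-invariance of $\Psi$, and writing $W_k=W_{\Gamma_k}$, we conclude that

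$$\sum_{k\in\mathcal K}\|W_k\Psi\|^2\ge e^{-o(N)}\|\Psi\|^2\qquad(\Psi=\Pi\Psi).\tag{9}$$

We now expand about $\Gamma_k$. For each dimer $D$, let $f_D$ be the filled and $\tilde f_D$ the empty combination $(c_{\rm even}\pm c_{\rm odd})/\sqrt2$ of its ends. Put
$$b_{DD'}=\frac1{\sqrt{2N}}\sum_\sigma f^\dagger_{D'\sigma}\tilde f_{D\sigma},\qquad X_{DD'}=b^\dagger_{DD'}+b_{D'D},\qquad Y_{DD'}=b^\dagger_{DD'}-b_{D'D}.$$
The $b$'s commute with one another. They obey boson commutation rules up to $O(\mathcal N/N)$, and $[b_{DD'},b^\dagger_{DD'}]\le1$. Evaluating the Casimir operator in this basis, and comparing with its value on the level $\mathcal N=\mu$, gives

$$2\sum b^\dagger b=\mathcal N-\mu+O(\mathcal N^2/N).\tag{10}$$

If $i$ is the even end of $D$ and $j$ the odd end of $D'$, then $T_{ij}=N\delta_{DD'}+\sqrt{N/2}\,Y_{DD'}+O(\mathcal N)$. For $D=D'$ the last term is minus half the number of particles and holes on $D$, and $Y_{DD}$ is anti-Hermitian. Therefore

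$$H=\ell e_k^0+J\mathcal N-\tfrac14\sum_{D,D'}J_{DD'}\{Y_{DD'},Y^\dagger_{DD'}\}+O(N^{-1/2}\mathcal N^{3/2})+O\bigl((M-k)R\,\mathcal N\bigr).\tag{11}$$

Here $J_{DD'}$ couples the even end of $D$ to the odd end of $D'$. It equals $J$ when the dimers *touch*, that is, share an edge (including $D=D'$). When they are *bridged*, that is, separated by one bond, it equals $J'$ for one ordering and zero for the other. Otherwise it vanishes. These values are exact for $k=M$, and for $k<M$ the discrepancy is in the last term.

If instead $i\in D$ and $j\in D'$ lie on the same edge, then $T_{ij}=\pm\sqrt{N/2}\,X_{DD'}+O(\mathcal N)$. Hence physical states satisfy

$$X_{DD'}\Psi=O(N^{-1/2}\mathcal N)\Psi\qquad(D,D'\text{ touching}).\tag{12}$$

If the $b$'s were exact bosons, with $\mathcal N=\mu+2\sum b^\dagger b$, the quadratic part of Eq. (11) would separate as follows. An ordered touching pair contributes $\frac J2XX^\dagger-J$. An unordered bridged pair, with modes $b=b_{DD'}$ and $b'=b_{D'D}$, contributes

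$$(2J-\tfrac12J')(b^\dagger b+b'^\dagger b')+\tfrac12J'(bb'+b^\dagger b'^\dagger-1).\tag{13}$$

This has frequency $\omega\ge\sqrt2$ and lowest energy $\omega-2J$. Its ground state is proportional to $e^{-\zeta b^\dagger b'^\dagger}|0\rangle$ with $0\le\zeta\le3-2\sqrt2$. All other modes are free, with frequency $2J$. With $k'=M-k$, each cell of two edges has $k^2+k'^2+4kk'$ ordered touching pairs and $k^2+k'^2$ unordered bridged pairs. The total is

$$\ell e_k+J\mu+H_{\rm osc}+\tfrac J2\sum_{\rm touching}XX^\dagger,\tag{14}$$

where $H_{\rm osc}$ acts on the non-touching modes, has lowest eigenvalue zero, and has a gap of at least $\sqrt2$. This is the origin of Eq. (5). We must now justify it, taking account of the zero modes along the $\mathcal G$-orbit.

The weight confines these modes. For $\Psi$ physical and $v=W_k\Psi$, Eq. (12) becomes

$$(b^\dagger_{DD'}+2b_{D'D})v=O(N^{-1/2}\mathcal N)v.\tag{15}$$

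Since $\|b^\dagger v\|^2\le\|bv\|^2+\|v\|^2$, the touching modes obey $\sum\|bv\|^2\le C\|v\|^2+C\|\mathcal Nv\|^2/N$. Conjugating Eq. (13) by $W_k$ and taking the Hermitian part multiplies its pair terms by $5/4$. The result is at least $\frac78(b^\dagger b+b'^\dagger b')-C$. Combining these facts with Eqs. (10) and (11) gives, for $k\in\mathcal K$,

$${\rm Re}\langle v,W_k(H-\bar E_1)\Psi\rangle\ge c\langle v,(\mathcal N+V_k)v\rangle-C\|v\|^2-e^{-cN}\|\Psi\|^2,\tag{16}$$

where $V_k=\ell(e_k^0-e_M^0)\ge0$. Here the error terms were absorbed into $c\mathcal N$ on the levels $\mathcal N\le\delta N$, with $\delta$ small and fixed. On the other levels $W_k$ is exponentially small. Equation (11) also shows that $W_k(H-\bar E_1)W_k^{-1}$ is bounded as a form by $C(\mathcal N+V_k+1)$.

Take $r\le M+2$ independent low eigenvectors in $\mathcal M$. Orthonormalize them successively in the norm on the left of Eq. (9), obtaining $\Psi_1,\dots,\Psi_r$. In this basis $H-\bar E_1$ is a triangular matrix $t$ whose diagonal entries are at most 1. By Eqs. (9) and (16), the orthonormal vectors $v_a=(W_k\Psi_a)_{k\in\mathcal K}$ have bounded expectations of $\mathcal N+V_k$. It follows that $t$ is bounded and that the components with $V_k\to\infty$ tend to zero. We retain only those $k$ with $V_k$ bounded. For them $(M-k)R=O(1/N)$.

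To pass to true bosons $\hat b$, let $\mathcal C$ be the level $\mathcal N=\mu$ of $\mathcal M$. Along a subsequence the number-conserving particle and hole bilinears act on $\mathcal C$ by fixed matrices. Let $\iota$ map a monomial in $\hat b^\dagger$ times a vector of $\mathcal C$ to the same monomial in $b^\dagger$ applied to that vector. By irreducibility $\iota$ is onto $\mathcal M$. We have $b^\dagger\iota=\iota\hat b^\dagger$, and commuting $b$ to the right gives the Dyson form $b\,\iota=\iota\,(\hat b+O(\mathcal N^{3/2}/N))$. Induction on the level then gives $\iota^\dagger\iota=1+O(\mathcal N^2/N)$ for $\mathcal N\le N^{1/3}$. Each level has fixed finite dimension and $\langle\mathcal N\rangle$ is bounded. So along a subsequence the $v_a$ converge, through $\iota$, to orthonormal boson states. These satisfy Eq. (15) with zero right side.

Let $\varphi_n$ run over normalized eigenvectors of $H_{\rm osc}$, with eigenvalues $w_n$, tensored with a basis of $\mathcal C$ and with the touching modes empty. Since $2\zeta<1$, each $W_k^{-1}\varphi_n$ is a polynomial times a normalizable Gaussian. These vectors decay exponentially in $\mathcal N$, and they span a dense subspace of the states with the touching modes empty. Let $\Phi_{kn}$ be the image under $\iota$ of $\varphi_n$ cut off at $\mathcal N\le N^{1/4}$. Apply Eq. (11) to $\Phi_{kn}$, and remove the last term of Eq. (14) by Eq. (12). For *every* physical $\Psi\in\mathcal M$ this gives

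$$|\langle\Phi_{kn},(H-\ell e_k-J\mu-w_n)\Psi\rangle|\le C_nN^{-1/2}\|W_k\Psi\|.\tag{17}$$

If $J\mu+w_n>0$, it is at least $\sqrt2$. The matrix $t-(\ell e_k-\bar E_1+J\mu+w_n)$ then has a bounded inverse, and Eq. (17) forces $\langle\Phi_{kn},\Psi_a\rangle\to0$. But a nonzero limit state cannot be orthogonal to all the $W_k^{-1}\varphi_n$. If it were, its component with the touching modes empty would vanish, and Eq. (15) would make every other component vanish recursively.

Thus low states have $\mu=0$. Moreover the matrix $A_{ka}=\langle\Phi_{k0},\Psi_a\rangle$, built from the oscillator ground states, is injective in the limit. In particular $r\le M+1$. Equation (17) reads $At={\rm diag}(\ell e_k-\bar E_1)A+O(N^{-1/2})$. Taking the exterior product of the columns of $A$ shows that ${\rm tr}\,t$ is within $O(N^{-1/2})$ of a sum of $r$ numbers $\ell e_k-\bar E_1$ with distinct $k$. Hence, whenever $E_r$ is low,

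$$E_1+\dots+E_r\ge\bar E_1+\dots+\bar E_r-O(N^{-1/2}).\tag{18}$$

For the opposite bound we use $P\Phi_{k0}$, with $\mu=0$, as a trial state. By Eq. (17),
$$\|(H-\ell e_k)P\Phi_{k0}\|\le CN^{-1/2}\|W_kP\|,$$
so we need $\|P\Phi_{k0}\|\ge c\|W_kP\|$.

The one-flavor factors $w,w'$ of $W_\Gamma,W_{\Gamma'}$ have a simple eigenvalue 1, and all their other eigenvalues are at most $2^{-1/4}$. If $\|ww'\psi\|^2\ge1-\eta$ for a unit vector $\psi$, then $w'\psi$ is within $C\sqrt\eta$ of both leading eigenlines. Therefore

$$\|W_\Gamma W_{\Gamma'}\|\le e^{-cN\|\Gamma-\Gamma'\|^2}.\tag{19}$$

Let $g\in\mathcal G$ act on the even and odd ends of the dimers by the matrices $g_e$ and $g_o$. Then $\rho(g)\equiv\|g\Gamma_kg^{-1}-\Gamma_k\|=\|g_e-g_o\|$. If the orbit of $\Gamma_k$ has dimension $m_k$, Eq. (19) gives
$$\|W_kP\|^2\le\int e^{-cN\rho^2}dg\le CN^{-m_k/2}.$$
With $\Omega=\Omega_{\Gamma_k}$ we have $\langle\Omega,g\Omega\rangle=|\det\frac12(g_e+g_o)|^{2N}\ge0$. The region $\rho\le N^{-1/2}$ therefore gives $\|P\Omega\|^2\ge cN^{-m_k/2}$.

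For small $\rho$, $g\Omega=\langle\Omega,g\Omega\rangle\exp(\sum\gamma_{DD'}b^\dagger_{DD'})\Omega$, where
$$\gamma=\sqrt{2N}(g_e-g_o)(g_e+g_o)^{-1}=\sqrt{N/2}\,(g_eg_o^\dagger-1)+O(\sqrt N\rho^2).$$
Entries of $g_e$ or $g_o$ between dimers on different bonds are at most $\rho$. So the non-touching entries of $\gamma$ are $O(\sqrt N\rho^2)$. Since $\varphi_0$ has the touching modes empty, $\langle\Phi_{k0},g\Omega\rangle-\langle\Phi_{k0},\Omega\rangle\langle\Omega,g\Omega\rangle\to0$ when $\sqrt N\rho$ is bounded. By Eq. (19) both terms are at most $Ce^{-cN\rho^2}$. Integrating over $g$ gives $|\langle\Phi_{k0},P\Omega\rangle|\ge c\|P\Omega\|^2$. Hence $\|P\Phi_{k0}\|\ge c\|P\Omega\|\ge c\|W_kP\|$, as required.

Different $k$ have disjoint orbits, so by Eq. (19) their trial states have exponentially small overlaps. The min-max principle gives $E_j\le\bar E_j+O(N^{-1/2})$ whenever $\bar E_j\le\bar E_1+2$. With Eq. (18), every low level satisfies $E_j=\bar E_j+O(N^{-1/2})$, and the remaining $\bar E_j$ exceed $\bar E_1+1-o(1)$. By Eq. (8) the other levels contribute at most $N^Ce^{-(\beta-\beta_1)}e^{-\beta\bar E_1}$ to $Z$. This proves (A).

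To reach long rings we use the spatial transfer operator of Refs. [12,13]. The spin representation is self-conjugate, so a unitary transformation on the odd edges turns $-{\rm Tr}\,S_xS_{x+1}$ into $\sum S_x^{\sigma\sigma'}S_{x+1}^{\sigma\sigma'}$, with real matrices $S^{\sigma\sigma'}$. In the time-ordered expansion of $Z$, each bond carries a *history*: a finite set of times in $[0,\beta)$, each labeled by a pair $\sigma\sigma'$. An edge contributes the trace $F$ of the time-ordered product of the matrices in its two adjacent histories.

The kernel $F$ is real and symmetric. It is Hilbert-Schmidt, because it grows at most exponentially in the number of events while histories with $j$ events have measure $(4N^2\beta)^j/j!$. Let $J_e,J_o$ be the even and odd couplings, and let $\Theta_{e,o}$ multiply a history with $j$ events by $(J_{e,o}/N)^j$. Then

$$Z(\ell,\beta)={\rm tr}\,B_\beta^{\,\ell},\qquad B_\beta=e^{\beta M^2}\,\Theta_e^{1/2}F\,\Theta_oF\,\Theta_e^{1/2}\ge0.\tag{20}$$

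The operator $B_\beta$ is real and commutes with rotations of the time circle.

Fix $K$ so that (A) holds for $\ell=3,6,9$. Put $\beta_0=K\log N$ and $z(m,n)=Z(3m,n\beta_0)$. In each argument separately, $z$ is the trace of a power of a positive operator. For a list $a=(a_1\ge\dots\ge a_\nu>0)$, with $\nu=1$ or 2, write $\pi_t(a)=\sum a_i^t$. We say that *scale $s$ fits $a$ to accuracy $\epsilon$* if

$$|z(ms,ns)-\pi_{mn}(a)|\le\epsilon\,a_1^{mn}\qquad(m,n=1,2,3).\tag{21}$$

For $\nu=2$ this is the form that Borgs and Kotecký derived from contour expansions [16]. We show that it reproduces itself.

**(B)** *Given $\kappa>0$, suppose that scale $s$ fits $a$, with $a_\nu\ge\kappa a_1$, to a sufficiently small accuracy $\epsilon$. Then scale $2s$ fits some $a'$ to accuracy $C\epsilon^2$, and $\log a_i'=4\log a_i+O(\sqrt\epsilon)$. Moreover, on a ring with $\ell=3ms$, $1\le m\le2$, the $\nu$ largest eigenvalues of $e^{-s\beta_0H}$ are $a_i^m(1+O(\sqrt\epsilon))$, and the others sum to $O(\epsilon a_1^m)$. The same holds, with $m=1$, for $B_{s\beta_0}^{3s}$. All constants depend only on $\kappa$, and are absolute for $\nu=1$.*

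The case $\nu=1$ is in substance the argument of Ref. [12]. For the proof we need three facts.

First, on a compact subset of $(0,\infty)^\nu$, each $\pi_t$ with $t>0$ is a Lipschitz function of $(\pi_1,\pi_2)$. This follows by writing $\pi_t$ as a contour integral of the logarithmic derivative of the polynomial with roots $a_i$. The roots themselves are Hölder continuous with exponent $1/2$.

Second, let $\mathsf X\ge0$ satisfy ${\rm tr}\,\mathsf X^j=\pi_j(a)+O(\epsilon)$ for $j\le3$, with $a$ in such a compact set. By Newton's identities the elementary symmetric functions of its eigenvalues obey $\mathsf e_{\nu+1}=O(\epsilon)$ and $\mathsf e_\nu\ge c$. Now $(\nu+1)\mathsf e_{\nu+1}$ is at least $\mathsf e_\nu$ times the sum of all but the $\nu$ largest eigenvalues. That sum is therefore $O(\epsilon)$. The list $x$ of the largest eigenvalues satisfies $x=a+O(\sqrt\epsilon)$, and for bounded $t\ge1$

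$${\rm tr}\,\mathsf X^t=\pi_t(x)+O(\epsilon^t)=\pi_t(a)+O(\epsilon).\tag{22}$$

Third, there is an absolute $\vartheta\in(0,1]$ such that pairs $x(m),y(n)\in[0,2]^2$ satisfy

$$\max_{n\le2}|\pi_n(x(2))-\pi_{2n}(x(1))|\le C\max_{m\le3,\;n\le10}|\pi_n(x(m))-\pi_m(y(n))|^{\vartheta}.\tag{23}$$

By the Łojasiewicz inequality [17] it suffices to show that the left side vanishes when the right side does. In that case the identity $2\pi_3+\pi_1^3=3\pi_1\pi_2$, applied to $y(n)$, gives
$$2\pi_n(x(3))+\pi_n(x(1))^3=3\pi_n(x(1))\,\pi_n(x(2))\qquad(n\le10).$$
This relation contains at most ten exponentials in $n$. By the Vandermonde determinant, each positive base occurs equally often on the two sides. Counting modulo 3 shows that the entries of $x(3)$ are the cubes of those of $x(1)$. The left side then equals $3\pi_n(x(1))\pi_{2n}(x(1))$, which proves the claim if $x(1)\ne0$. If $x(1)=0$, all $y(n)$ vanish and so does $x(2)$. The case $\nu=1$ is included by appending zeros.

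To prove (B), measure lengths in units of $s$ and divide $z(m,n)$ by $a_1^{mn}$. Fix an integer $r\ge2/\vartheta$. Apply Eq. (22) first in space for $n\le3$, then in time for $m\le10r$, and then in space for $n\le10r$. This gives the spectral assertions of (B), and for $m,n\le10r$

$$z(m,n)=\pi_n(x(m))+O(\epsilon^n)=\pi_m(y(n))+O(\epsilon^m),\tag{24}$$

with $x(m)=a^m+O(\sqrt\epsilon)$ and $y(n)=a^n+O(\sqrt\epsilon)$. Powers of lists are taken entrywise. Apply Eq. (23) to the lists $x(ir)^r$ and $y(jr)^r$, for which the mismatch is $O(\epsilon^r)$. With $\tilde a=x(r)^{1/r}$ we obtain

$$z(m,n)=\pi_{mn}(\tilde a)+O(\epsilon^2)\tag{25}$$

for $m,n\in\{r,2r\}$.

We can now descend to smaller sizes without loss. For $n\in\{r,2r\}$, Eqs. (24) and (25) fix the first two power sums of $y(n)^r$ to within $O(\epsilon^2)$. The first fact, with $t=m/r$, then extends Eq. (25) to $m=2,4,6$. The same argument for $x(m)^r$ extends it to $n=2,4,6$. Thus (B) holds with $a'=\tilde a^4$.

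As long as (B) can be iterated, the accuracy after $j$ doublings is $\epsilon_j\le(C\epsilon_0)^{2^j}$. For $\nu=1$ nothing stops the iteration. So if some scale $s$ fits a *single* number $a_1$ to a small enough absolute accuracy $\epsilon$, the spectral part of (B) gives (i) at that $R$. It also gives

$$s^2f=\log a_1+O(\sqrt\epsilon),\qquad f\equiv-3\beta_0\,e(R).\tag{26}$$

Note that a fit to a pair with ratio $e^{-\delta}$ is also a fit to its larger member, with an additional error $e^{-\delta}$.

We now turn to the crossings. From Eq. (5),
$$e_{k-1}-e_k=2NR-2(\omega-J)(2k-1-M).$$
The second difference in $k$ is at least $4(\sqrt2-1)$. For large $K$, at most two adjacent terms of Eq. (6) therefore matter at accuracy $\epsilon_0=O(N^{-1/3})$. For each $k\ge1$ introduce
$$u=6\beta_0\bigl[NR-(\sqrt2-1)(2k-1-M)\bigr].$$
At scale 1 the logarithm of the ratio of the terms $k$ and $k-1$ is $u+O((|u|+\beta_0)/N)$. Fix a large constant $U$ and take $\kappa=e^{-10U}$. If $|u|\ge2U$ for all $k$, scale 1 fits a single number and (i) holds. It remains to treat one window $|u|\le2U$. Constants may now depend on $U$, but not on the scale.

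At scale $s=2^j$, let $\alpha_1\le\alpha_2\le\dots$ be the physical eigenvalues of $s\beta_0H$ on the ring $\ell=3s$. This operator depends on $u$ through a term $-u\,\mathcal O$, where
$$\mathcal O=\frac{s}{6N^2}\sum_x(-1)^xh_{x,x+1},\qquad\|\mathcal O\|\le Cs^2.$$
Put $\delta_j=\alpha_2-\alpha_1$ and $G_j=\delta_j^2/s^4$. Wherever (B) applies with $\nu=2$, we have $\alpha_3-\alpha_2\ge\log(1/C\epsilon_j)$. By analytic perturbation theory $\delta_j^2$ is then analytic and bounded in a disc of radius $c/s^2$. Hence $|G_j'''|\le Cs^2$.

We claim that there are nested intervals $I_j=\{|u-u_j|\le U4^{-j}\}$ on which scale $2^j$ fits a pair of ratio at least $\kappa$ to accuracy $\epsilon_j$, and on which

$$G_j''=2+o(1),\qquad G_j'(u_j)=0,\qquad\delta_j(u_j)\le C\epsilon_j^{1/16},\tag{27}$$

with $o(1)$ uniform in $j$. For $j=0$ this follows from $\delta_0=|u|+O(\sqrt{\epsilon_0})$ and the bound on $G_0'''$.

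Assume the claim for $j$. Then $\delta_j\le2U$ on $I_j$. By (B), the next scale fits a pair on all of $I_j$, with $\delta_{j+1}=4\delta_j+O(\sqrt{\epsilon_j})\le9U$. Thus $G_{j+1}-G_j=O(\sqrt{\epsilon_j})$. Taylor's formula with step $4^{-j}\epsilon_j^{1/6}$ bounds the first two derivatives of this difference by $C16^j\epsilon_j^{1/6}$. These bounds have sum $o(1)$. So $G_{j+1}''=2+o(1)$ on $I_j$, and $G_{j+1}$ has a critical point with

$$|u_{j+1}-u_j|\le C16^j\epsilon_j^{1/6}.\tag{28}$$

In particular $I_{j+1}\subset I_j$.

To close the induction we must prove the last inequality in Eq. (27), which excludes an avoided crossing. Consider any scale $s\ge2$ at its critical point, and drop the index $j$. We know that $\delta\le9U$, and we may suppose $\delta>\epsilon^{1/4}$. Then $\delta'=0$, and second-order perturbation theory gives
$$s^4G''=2\delta\delta''=8|\mathcal O_{12}|^2+O\bigl(s^4/\log(1/\epsilon)\bigr).$$
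Hence $|\mathcal O_{12}|\ge s^2/3$.

The two lowest states are nondegenerate and real, so each is even or odd under translation by one cell. Since $\mathcal O_{12}\neq0$ they have the same parity. Thus $\langle1|h_{x,x+1}|2\rangle$ takes one value $h_e$ on even bonds and one value $h_o$ on odd bonds. From $\langle1|H|2\rangle=0$ we have $J_eh_e+J_oh_o=0$, and so $|h_o|\ge cN^2$.

Put $\beta=s\beta_0$, and consider the correlation function of $-{\rm Tr}\,S_xS_{x+1}/N^2$ on two opposite odd bonds, at times differing by $\tau\beta$. We compute it in both channels. In the time channel, Hölder's inequality for traces lets us keep only the two lowest states. For $\frac18\le\tau\le\frac58$ the result is
$${\rm const}+\frac{h_o^2}{N^4}\,\frac{\cosh[(\frac12-\tau)\delta]}{\cosh(\delta/2)}+O(\epsilon^{1/8}).$$
Average the first time over $\mathcal I=[0,\beta/8]$ and the second over $\mathcal I+t$, and call the result $\mathsf C(t)$. Then

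$$\mathsf C(\beta/4)-\mathsf C(\beta/2)\ge c\delta^2-C\epsilon^{1/8}.\tag{29}$$

In the space channel,
$$\mathsf C(t)=Z^{-1}\,{\rm tr}\bigl(Q_{\mathcal I}B^pQ_{\mathcal I+t}B^p\bigr),\qquad p=\ell/2-1\ge\ell/3.$$
Here $Q_{\mathcal I}$ is obtained from Eq. (20) by multiplying $\Theta_o$ by the number of events in $\mathcal I$ divided by $\beta NJ_o$. We have $0\le Q_{\mathcal I}\le\tilde B$, where $\tilde B$ is $B$ with $J_o$ increased by $1/\beta N$. Since ${\rm tr}\,\tilde B^\ell\le e^{C\ell}Z$, the Schatten norms satisfy $\|Q_{\mathcal I}\|_\ell\le C\|B\|_\ell$. By Hölder's inequality and (B), we may restrict both factors $B^p$ to the two leading eigenvectors, with error $O(\epsilon^{1/3})$.

The two leading eigenvalues are simple, because $\delta\gg\sqrt\epsilon$. A time rotation is real and commutes with $B$, so it multiplies each of these eigenvectors by $\pm1$. Being a square, it fixes them. Hence $\mathsf C(t)$ is independent of $t$ up to $O(\epsilon^{1/3})$. Comparison with Eq. (29) gives $\delta\le C\epsilon^{1/16}$, and Eq. (27) is established for all $j$.

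The intervals $I_j$ shrink to one point $u_*=o(1)$. This defines $R_k$ and gives Eq. (4). Any other $u$ in the window lies outside $I_j$ for a first value of $j$, and there $\delta_j\ge U-o(1)$. That scale fits a single number, which proves (i).

At $u_*$ every scale fits a pair, and Eqs. (27) and (28) give $\delta_j\le e^{-c2^j}$. Given $\ell$, choose $s=2^j$ with $3s\le\ell\le6s$. The spectral part of (B) gives $E_2-E_1\le e^{-c\ell}$ and $s\beta_0(E_3-E_2)\ge\frac s4\log N$. Since $\beta_0=K\log N$, this proves (ii).

Finally we prove (iii). For $u\in I_j$, follow the doublings from scale $s=2^j$, using Eq. (26) once a single number takes over. This gives
$$s^2f(u)=-\alpha_1(u)+O(e^{-U/2})+o(1),$$
with an absolute constant in the first error. Now $-\alpha_1=\frac12\delta_j-\frac12(\alpha_1+\alpha_2)$, and $-(\alpha_1+\alpha_2)$ is convex in $u$ by the variational principle. For $\eta=U/(2s^2)$ we have $\delta_j(u_*\pm\eta)=U/2+o(1)$. Therefore

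$$\frac{f(u_*+\eta)+f(u_*-\eta)-2f(u_*)}{\eta}\ge1-O(e^{-U/2})-o(1).\tag{30}$$

Let $j\to\infty$ and note that $df/du=\Delta/2$. By (i) and (ii), $R_k$ does not depend on $U$, so $U$ may be taken arbitrarily large. Thus $\Delta$ jumps by at least $2-o(1)$ at each $R_k$.

The same estimates at scale 1 give $e(R)=\min_ke_k+O(1/\beta_0)$. By concavity, $\Delta\to2k-M$ at any fixed value of $NR$ inside the $k$-th plateau. Also $\Delta$ is nondecreasing, and $|\Delta|\le M+o(1)$ because $0\le h_{xy}\le MN^2+M^2N$. The $M$ jumps therefore exhaust the variation of $\Delta$ up to $o(1)$. This proves (iii).

For odd $M$, the symmetry $R\to-R$ places the middle transition exactly at $R=0$, so the uniform chain is spontaneously dimerized. For even $M$ the uniform chain has a unique massive ground state. For $M=2$ we obtain the three massive phases that Lee proposed for strong Landau-level mixing, with the Haldane-type phase occupying $|R|<(\sqrt2-1+o(1))/N$.

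The number of transitions agrees with $\theta=\pi M(1-R)$ for every $M$. Their spacing, however, is of order $1/N$ rather than $1/M$, and none of them is massless. The large-$M$ formula thus counts the phases correctly in a regime where it does not locate them. We have not estimated $N_0$. The argument uses positive transfer operators and the large-$N$ expansion, so it says nothing about the exponent $\nu$ of the limit $N\to0$.

&nbsp;
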